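\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Stability in the Erd\H{o}s--Moser problem]{A short proof of stability in the problem of Erd\H{o}s and Moser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $V$ of $n$ distinct integers and independent uniform signs $\eta_v$, the \emph{concentration probability} of $V$ is
$$\rho(V):=\max_x \P\Big(\sum_{v\in V}\eta_v v=x\Big).$$
By a theorem of Stanley, it is largest when $V$ is an interval centered at the origin. Nguyen proved that this maximizer is stable: if $\rho(V)$ is nearly maximal then, once a common divisor is removed, $\sum_{v\in V}v^2$ is nearly minimal. His proof relies on Freiman's theorem and other structural results from additive combinatorics.

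We give a short, self-contained proof of Nguyen's theorem. It also yields a linear dependence between the two error parameters, which is the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a set of $n$ distinct integers, and let $\eta_v$, $v\in V$, be independent and uniform on $\{-1,1\}$. Write $S:=\sum_{v\in V}\eta_v v$. The largest atom of $S$,
$$\rho(V):=\max_{x\in\Z}\P(S=x),$$
is called the \emph{concentration probability} of $V$.

The study of this quantity goes back to Littlewood and Offord \cite{LO} and Erd\H{o}s \cite{E}, who allowed repeated nonzero steps. For distinct steps, Erd\H{o}s and Moser (see \cite{EM}) came within a logarithmic loss of the correct order, which was then determined in \cite{SS}.

\begin{theorem}[S\'ark\"ozy--Szemer\'edi]\label{theorem:SS}
Every set $V$ of $n$ distinct integers has $\rho(V)=O(n^{-3/2})$.
\end{theorem}

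The exact maximum was found by Stanley \cite{Stan}, using the hard Lefschetz theorem; see Proctor \cite{P} for a proof by linear algebra. For $n$ of either parity, put
$$V_0:=\{-\lfloor (n-1)/2\rfloor,\dots,\lfloor n/2\rfloor\}.$$

\begin{theorem}[Stanley]\label{theorem:Stan}
Every set $V$ of $n$ distinct integers has $\rho(V)\le\rho(V_0)$.
\end{theorem}

Nguyen \cite{Ng} showed that $\rho(V_0)=(\sqrt{24/\pi}+o(1))n^{-3/2}$ and that $V_0$ is a stable maximizer. Our purpose is to give a simpler proof of his stability theorem, in the following quantitative form.

\begin{theorem}[Stability theorem]\label{theorem:stable}
There are absolute constants $C$ and $n_0$ with the following property. Let $0<\ep\le 1/10$, and let $V$ be a set of $n\ge n_0$ distinct integers such that
\begin{equation}\label{eqn:hyp}
\rho(V)\ge\Big(\sqrt{\frac{24}{\pi}}-\ep\Big)n^{-3/2}.
\end{equation}
Then the elements of $V$ have a common divisor $l\ge1$ for which
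\begin{equation}\label{eqn:concl}
\sum_{v\in V}\Big(\frac vl\Big)^2\le(1+\ep+Cn^{-1/6})\sum_{v\in V_0}v^2 .
\end{equation}
\end{theorem}

In \cite{Ng} the factor in \eqref{eqn:concl} is $1+\ep'$, where $\ep'=\ep'(\ep)\to0$ as $\ep\to0$, and $n$ is tacitly large in terms of $\ep$. Theorem \ref{theorem:stable} gives this with $\ep'=2\ep$. Some lower bound on $n$ is necessary. In Appendix \ref{appendix:n} we explain why, and show that an absolute lower bound suffices if one takes $\ep'=O(\ep^{1/6})$.

Theorems \ref{theorem:SS} and \ref{theorem:Stan} are not used. As in \cite{Ng}, the argument proves along the way that
\begin{equation}\label{eqn:max}
\rho(V)\le\Big(\sqrt{\frac{24}{\pi}}+o(1)\Big)n^{-3/2}
\end{equation}
for any $n$ distinct elements of a torsion-free abelian group.

Nguyen's is the only earlier proof of the stability theorem that we know of. It works modulo a large prime, and first places most of $V$ in a progression of length $O(n)$. This step combines the Cauchy--Davenport theorem, Green--Ruzsa rectification, Freiman's theorem and a S\'ark\"ozy-type theorem. (Such a progression can also be obtained from the inverse theorem of Nguyen and Vu \cite{NV}, which again rests on Freiman-type theory.) The proof then removes approximate common divisors by an iteration, and bounds the Fourier transform on three ranges of frequencies. Finally, it treats the exceptional elements and lifts the result back to $\Z$.

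We never look for a progression of length $O(n)$. Instead we choose a random frequency with density proportional to the modulus of the characteristic function. A counting lemma shows that this frequency almost always falls where the Gaussian bound applies (Section \ref{section:structure}), so the characteristic function need not be estimated anywhere else. A Gaussian integral (Section \ref{section:estimate}) and a moment computation (Section \ref{section:proof}) then finish the proof.

Several ingredients are borrowed. The use of subadditivity in the Fourier bound goes back to Hal\'asz \cite{H}. The scheme of averaging over frequencies, discarding a few steps, and bounding an iterated sumset of the others by Parseval's identity is that of Nguyen and Vu \cite{NV}; see also \cite{TV,T}. Lemma \ref{lemma:growth} is a crude relative of Lev's theorem on multiple addition \cite{Lev}, and shares with it the reduction modulo the largest element. Its proof uses the classical argument that bounds the diameter of a graph in terms of its order and minimum degree (see \cite{EPPT}). The idea that $V_0$ is optimal because it minimizes the variance in a Gaussian approximation is taken from \cite{Ng}.

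\section{Preliminary setting}\label{section:prelim}

All implied constants are absolute, and $n$ is larger than a suitable absolute constant. We write $\|t\|$ for the distance from $t$ to $\Z$, and $hA$ for the set of sums of $h$ elements of $A$ with repetition allowed, where $0A=\{0\}$. We use three elementary inequalities:
\begin{align}
\sin^2y&\le-2\log|\cos y| &&(y\in\R),\label{eqn:log}\\
0\le\cos y&\le e^{-y^2/2} &&(|y|\le\pi/2),\label{eqn:cos}\\
\sum_{j\in P}\cos 2\pi jt&\le\frac1{2\|t\|} &&(P\text{ a finite interval of integers}).\label{eqn:geom}
\end{align}
Also, the squares of $m$ distinct integers add up to at least $(m^3-m)/12$, and
$$\sigma_0^2:=\sum_{v\in V_0}v^2=\frac{n^3}{12}+O(n).$$

{\it Fourier analysis.} Define a $1$-periodic function and its integral by
$$f(t):=\prod_{v\in V}|\cos\pi vt|,\qquad I:=\int_0^1f(t)\,dt .$$
If $x$ is a possible value of $S$, then $S-x$ is always even, so $\P(S=x)=\int_0^1\E e^{\pi i(S-x)t}\,dt$. Hence
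\begin{equation}\label{eqn:fourier}
\rho(V)\le I .
\end{equation}

{\it A random frequency.} Let $T$ be a random point of $[0,1]$ with density $f/I$. For $x\in\Z$ set
$$N(x):=\big(\E\sin^2\pi xT\big)^{1/2}.$$
Clearly $N(0)=0$ and $N(-x)=N(x)$. Since $|\sin(y+z)|\le|\sin y|+|\sin z|$, the triangle inequality in $L^2$ gives
\begin{equation}\label{eqn:triangle}
N(x+x')\le N(x)+N(x').
\end{equation}

The function $N$ is small on most of $V$. Indeed, $f>0$ almost everywhere, so \eqref{eqn:log} and Jensen's inequality give
\begin{equation}\label{eqn:jensen}
\sum_{v\in V}N(v)^2\le2\,\E\log\frac1{f(T)}\le2\log\E\frac1{f(T)}=2\log\frac1I .
\end{equation}

On the other hand, $N$ cannot be small too often. The $x$th Fourier coefficient of $f/I$ has real part $\E\cos2\pi xT=1-2N(x)^2$, which is at least $1/2$ when $N(x)\le1/2$. By Parseval's identity and $f\le1$,
\begin{equation}\label{eqn:parseval}
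|\{x\in\Z:N(x)\le1/2\}|\le4\int_0^1\frac{f(t)^2}{I^2}\,dt\le\frac4I .
\end{equation}

\section{Sets having large concentration probability}\label{section:structure}

We show that if $\rho(V)$ is large, then almost all of $I$ comes from short arcs around a finite subgroup of $\R/\Z$.

\begin{theorem}\label{theorem:arcs}
Suppose that $\rho(V)\ge n^{-3/2}$. Then there is a subset $W\subset V$ with $|V\setminus W|\le3n^{2/3}\log n$ such that, for $l:=\gcd W$ and $a:=\max_{w\in W}|w|$,
$$\rho(V)\le(1+O(n^{-1/6}))\sum_{j=0}^{l-1}\int_{|u|\le1/(2a)}f\Big(\frac jl+u\Big)\,du .$$
\end{theorem}

The only combinatorial input is the following lemma.

\begin{lemma}\label{lemma:growth}
Let $B$ be a finite nonempty set of positive integers, with largest element $a$ and greatest common divisor $l$. Put $A:=B\cup\{0\}\cup(-B)$. If $k$ is a positive integer with $|6kA|<k^2|B|$, then $6kA$ contains every multiple of $l$ in $[-a,a]$.
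\end{lemma}

\begin{proof}
For $x\in l\Z$, let $d(x)$ be the least $h\ge0$ such that $x$ is congruent modulo $a$ to an element of $hA$. This is finite and depends only on $x$ modulo $a$. Moreover, $|d(x+b)-d(x)|\le1$ for $b\in A$.

Suppose that $d(x)\ge3k$ for some $x$. Take a shortest representation of $x$ modulo $a$, and let $x_j$ be the sum of its first $3j$ terms. By minimality, $d(x_j)=3j$. The integers
$$x_j+b+ma\qquad(0\le j,m<k,\ b\in B)$$
lie in $4kA\subset6kA$, and we claim that they are distinct. If $x_j+b+ma=x_{j'}+b'+m'a$, then applying $d$ gives $|3j-3j'|\le2$, so $j=j'$. Then $b\equiv b'\pmod a$, and $B\subset[1,a]$ forces $b=b'$ and $m=m'$. Thus $|6kA|\ge k^2|B|$, contrary to the hypothesis.

Consequently every $x\in l\Z$ can be written as $x=y+ma$ with $y\in(3k-1)A$ and $m\in\Z$. If $|x|\le a$, then $|m|a\le|x|+|y|\le3ka$. Hence $ma\in3kA$ and $x\in6kA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:arcs}]
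Take
$$W:=\{v\in V:N(v)\le n^{-1/3}\}.$$
Since $I\ge n^{-3/2}$, the bound on $|V\setminus W|$ follows from \eqref{eqn:jensen}. In particular, $B:=\{|w|:w\in W,\ w\ne0\}$ has at least $n/3$ elements. Let $A$ be as in Lemma \ref{lemma:growth}, and put
$$k:=\lceil4n^{1/4}\rceil,\qquad\delta:=6kn^{-1/3}=O(n^{-1/12}).$$
By \eqref{eqn:triangle}, we have $N\le\delta\le1/2$ on $6kA$. So \eqref{eqn:parseval} gives $|6kA|\le4n^{3/2}<k^2|B|$, and the lemma applies. With $L:=a/l$, it yields
\begin{equation}\label{eqn:multiples}
N(jl)\le\delta\qquad\text{for all integers } |j|\le L .
\end{equation}

Now consider the nonnegative function
$$F(t):=\frac1{2L+1}\sum_{|j|\le L}\sin^2\pi jlt .$$
By \eqref{eqn:multiples}, $\E F(T)\le\delta^2$. By \eqref{eqn:geom}, whenever $\|lt\|>1/(2L)$ we have $F(t)\ge\frac12\big(1-\frac L{2L+1}\big)\ge\frac14$. Markov's inequality therefore shows that, with probability at least $1-4\delta^2$, the point $T$ lies within $1/(2a)$ of a multiple of $1/l$. As $T$ has density $f/I$, this means that
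$$\sum_{j=0}^{l-1}\int_{|u|\le1/(2a)}f\Big(\frac jl+u\Big)\,du\ge(1-4\delta^2)I .$$
The theorem follows from \eqref{eqn:fourier}.
\end{proof}

\section{An estimate on $\rho(V)$}\label{section:estimate}

Assume that $\rho(V)\ge n^{-3/2}$, and take $W,l,a$ from Theorem \ref{theorem:arcs}. Set
$$R:=V\setminus W,\qquad\sigma^2:=\sum_{w\in W}w^2,\qquad g(t):=\prod_{v\in R}|\cos\pi vt| .$$
Every $w\in W$ is a multiple of $l$ with $|w|\le a$. So for $|u|\le1/(2a)$, inequality \eqref{eqn:cos} gives
$$f\Big(\frac jl+u\Big)\le e^{-\pi^2\sigma^2u^2/2}\,g\Big(\frac jl+u\Big).$$
Let $J$ be uniform on $\{0,\dots,l-1\}$, let $Z$ be an independent standard Gaussian, and put
$$U:=\frac Jl+\frac Z{\pi\sigma}.$$
Inserting the last bound into Theorem \ref{theorem:arcs} and extending the integrals to $\R$, we obtain
$$\rho(V)\le(1+O(n^{-1/6}))\sqrt{\frac2\pi}\,\frac l\sigma\,\E g(U).$$
By the Cauchy--Schwarz inequality, it follows that
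\begin{equation}\label{eqn:key}
\rho(V)^2\le(1+O(n^{-1/6}))\,\frac{24}{\pi n^3}\cdot\frac\beta q,
\qquad\text{where}\quad\beta:=\E g(U)^2,\quad q:=\frac{\sigma^2}{l^2\sigma_0^2}.
\end{equation}
Here $0<\beta\le1$. The numbers $w/l$, $w\in W$, are $n-O(n^{2/3}\log n)$ distinct integers, so
\begin{equation}\label{eqn:q}
q\ge1-O(n^{-1/6}).
\end{equation}

This already proves \eqref{eqn:max} for integers. If $V$ lies in a torsion-free abelian group, then the subgroup it generates has a homomorphism to $\Z$ that is injective on $V$. Applying it cannot decrease $\rho$, so \eqref{eqn:max} holds in general.

\section{Proof of Theorem \ref{theorem:stable}}\label{section:proof}

Hypothesis \eqref{eqn:hyp} implies $\rho(V)\ge n^{-3/2}$, so we may keep the notation of Section \ref{section:estimate}. The number $\beta$ controls both the divisibility and the size of the elements of $R$. Put $s:=\sigma^{-2}\sum_{v\in R}v^2$.

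\begin{lemma}\label{lemma:R}
If $\beta>1/2$, then $l$ divides every element of $R$, and
$$\frac1\beta\ge1+\frac s{1+2s}.$$
\end{lemma}

\begin{proof}
For an integer $x$, the expectation $\E e^{2\pi ixU}$ equals $e^{-2x^2/\sigma^2}$ if $l\mid x$, and vanishes otherwise. If some $v\in R$ were not a multiple of $l$, we would have $\beta\le\E\cos^2\pi vU=1/2$. This proves the first claim.

For the second we may assume $s>0$. Let $X:=\sum_{v\in R}\xi_vv$, where the $\xi_v$ are independent of each other and of $U$, and take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then $g(t)^2=\E e^{2\pi iXt}$. Since $l$ always divides $X$, averaging first over $U$ gives
$$\beta=\E e^{2\pi iXU}=\E e^{-Y},\qquad\text{where } Y:=2X^2/\sigma^2 .$$
We have $\E X^2=\frac12\sum_{v\in R}v^2$ and $\E X^4=3(\E X^2)^2-\frac14\sum_{v\in R}v^4$. Hence $\E Y=s$ and $\E Y^2\le3s^2$. By the Cauchy--Schwarz inequality and the bound $Y/(1+Y)\le1-e^{-Y}$,
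$$s^2\le\E\Big[\frac Y{1+Y}\Big]\,\E[Y(1+Y)]\le(1-\beta)(s+3s^2).$$
Thus $\beta\le(1+2s)/(1+3s)$, as required.
\end{proof}

For $\ep\le1/10$ we have $(1-\ep\sqrt{\pi/24})^{-2}\le(1-0.73\ep)^{-1}\le1+\frac45\ep$. Comparing \eqref{eqn:hyp} with \eqref{eqn:key}, we therefore get
\begin{equation}\label{eqn:ratio}
\frac q\beta\le1+\frac45\ep+O(n^{-1/6}).
\end{equation}
Together with \eqref{eqn:q}, this gives $1/\beta\le11/10$. By Lemma \ref{lemma:R}, $l$ divides every element of $V$, and $s/(1+2s)\le1/10$. Hence $s\le1/8$, and the lemma now gives $1/\beta\ge1+\frac45s$. Using \eqref{eqn:ratio} and \eqref{eqn:q} once more,
$$\frac1{\sigma_0^2}\sum_{v\in V}\Big(\frac vl\Big)^2=q(1+s)\le\frac54\cdot\frac q\beta-\frac q4\le1+\ep+O(n^{-1/6}).$$
This completes the proof of Theorem \ref{theorem:stable}. \qed

\begin{remark}
The constant in \eqref{eqn:max} and the linear order in $\ep$ are both sharp. Let $V\subset[-n,n]$ and $\tau^2:=\sum_{v\in V}v^2$. By the central limit theorem, $S/\tau$ is asymptotically standard Gaussian. Since $S$ has fixed parity, it takes at most $h\tau+1$ values in $[-h\tau,h\tau]$. Letting $n\to\infty$ and then $h\to0$ gives $\rho(V)\ge(\sqrt{2/\pi}-o(1))/\tau$. So $V_0$ attains \eqref{eqn:max}. Moreover, if $\ep$ is fixed, $1\in V$ and $\tau^2=(1+\ep/2+o(1))\sigma_0^2$, then $V$ satisfies \eqref{eqn:hyp} for large $n$.
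\end{remark}

\appendix

\section{The lower bound on $n$}\label{appendix:n}

Nothing above depends on this appendix. We first note that the stability theorem is false without a lower bound on $n$. For $n=5$ and any $m\ge2$, the set $V=\{0,\pm1,\pm m\}$ has greatest common divisor $1$ and $\rho(V)\ge1/4>\sqrt{24/\pi}\cdot5^{-3/2}$, while its sum of squares is unbounded.

However, the lower bound need not depend on $\ep$. By the next lemma, \eqref{eqn:hyp} forces $1/n<2\ep$. So for all $n$ above an absolute constant, \eqref{eqn:concl} holds with the factor $1+\ep'$, where $\ep':=\ep+C(2\ep)^{1/6}$.

\begin{lemma}
For all sufficiently large $n$, no set of $n$ distinct integers satisfies \eqref{eqn:hyp} with $\ep=1/(2n)$.
\end{lemma}

\begin{proof}
Suppose that $V$ does. By Theorem \ref{theorem:stable}, after dividing by $l$ we may assume that $\tau^2:=\sum_{v\in V}v^2\le\sigma_0^2+O(n^{17/6})$. Any $n-1$ elements of $V$ contribute at least $\sigma_0^2-O(n^2)$ to this sum, so $M:=\max_{v\in V}|v|=O(n^{17/12})$.

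Let $r:=|V\setminus V_0|=|V_0\setminus V|$. The elements of $V_0$ have absolute value at most $n/2$. If $V\setminus V_0$ is ordered by absolute value, its $j$th element has absolute value at least $(n+j-2)/2$. Hence $\tau^2-\sigma_0^2\ge nr(r-3)/4$, and $r=o(n)$.

We now bound $f$ on $[-1/2,1/2]$. If $|t|\ge1/n$, then \eqref{eqn:geom} with $P=V_0$ gives $\sum_{v\in V}\sin^2\pi vt\ge n/4-r$, so $f(t)\le e^{-\Omega(n)}$ by \eqref{eqn:log}. If $1/(2M)\le|t|\le1/n$, then \eqref{eqn:cos}, applied to the elements of $V\cap V_0$, gives $f(t)\le e^{-\Omega(n^3t^2)}\le e^{-\Omega(n^{1/6})}$.

For $|t|\le1/(2M)$ we use $\cos y\le\exp(-y^2/2-y^4/12)$, which holds for $|y|\le\pi/2$ because $\tan y\ge y+y^3/3$ on $[0,\pi/2)$. As $\sum_{v\in V}v^4\ge\tau^4/n$, this gives $f(t)\le\exp(-z^2/2-z^4/(12n))$ with $z:=\pi\tau t$. By \eqref{eqn:fourier} and $\tau^2\ge(n^3-n)/12$,
$$\rho(V)\le\sqrt{\frac2\pi}\,\frac{\E e^{-Z^4/(12n)}}\tau+e^{-\Omega(n^{1/6})}\le\Big(1-\frac1{4n}+O(n^{-2})\Big)\sqrt{\frac{24}\pi}\,n^{-3/2}.$$
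Since $\sqrt{24/\pi}>2$, this contradicts our assumption for large $n$.
\end{proof}

\end{document}
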